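\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\word}{\mathbf{w}}
\newcommand{\mst}{\mathsf{mSt}}
\newcommand{\mtg}{\mathsf{mTg}}
\newcommand{\one}{\mathbf{1}}

\title[Counting in the meet-stalactic and meet-taiga monoids]{The complexity of counting in the meet-stalactic and meet-taiga monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cost of computing the size of the meet-stalactic or meet-taiga class of a word of length $n$ with $k$ distinct letters. We compute both sizes in $2^{O(k)}n\log^3 n$ bit operations, and the second also in $n^{O(\sqrt k)}$. We then give matching lower bounds under the Satisfiability Hypothesis: on words with $n\le 2^{k^\theta}$, where $0<\theta\le1$, the optimal running time is $2^{k^{1\pm o(1)}}$ in the meet-stalactic case and $2^{k^{\min(1,\theta+1/2)\pm o(1)}}$ in the meet-taiga case.
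\end{abstract}

\maketitle

\section{Introduction}

The classes of a plactic-like monoid can often be counted by a product formula. For the plactic monoid this is the hook-length formula, and there are analogues for the sylvester \cite{HNT1}, stalactic \cite{HNT2,AR} and taiga \cite{Priez} monoids.

Aird and Ribeiro \cite{AR} introduced the meet-stalactic monoid $\mst$ and the meet-taiga monoid $\mtg$, and gave Robinson--Schensted-like correspondences for both. They identified each class with the set of linear extensions of a poset and counted these by recursive formulas \cite[Theorems~5.6 and~5.9]{AR}. For a word of length $n$ with $k$ distinct letters, their bounds are $O(n^{2k-2}k!)$ operations for $\mst$ and $O(n^{2k-2}k!k^4)$ for $\mtg$.

General methods for linear extensions also apply. The recursion over order ideals visits at most $(n/k+1)^k$ ideals, and the algorithms based on modular decompositions \cite{HM} or tree decompositions \cite{KKS} likewise have an exponent of $n$ that grows with $k$. Tandon \cite{Tandon} recently gave an algorithm that is slightly subexponential in $n$. In the other direction, counting linear extensions is $\#\mathsf P$-complete \cite{BW}, even for several restricted families of posets \cite{DP}. Loots \cite{Loots} showed that counting them for interval orders is equivalent to computing permanents of consecutive-ones matrices, for which he reports a hardness result of Liu and Meng. These results do not determine how the cost depends on $k$ and $n$ separately.

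In this paper, we determine that dependence. We compute both class sizes in $2^{O(k)}n\log^3n$ bit operations, which is optimal in $n$ up to the logarithmic factors. The meet-taiga posets are planar, so in that case there is also an $n^{O(\sqrt k)}$ algorithm. Our main result, Theorem~\ref{thm:main}, is that the better of the available algorithms is always essentially optimal. On words with $n\le2^{k^\theta}$, where $0<\theta\le 1$, they take time $2^{O(k^\eta)}$, with $\eta=1$ for $\mst$ and $\eta=\min(1,\theta+\frac12)$ for $\mtg$. Neither value of $\eta$ can be lowered unless the Satisfiability Hypothesis fails. In particular, in spite of planarity, there is then no $2^{O(k^{1-\varepsilon})}n^{O(1)}$ algorithm for $\mtg$. We exclude time $2^{o(k)}n^{O(1)}$ only under a further assumption, in Theorem~\ref{thm:fine}.

Our algorithm follows the known strategy of evaluating a hypergeometric integral through its contiguity relations, which has been used for contingency tables \cite{GM,TGKT}. Our hyperplane arrangements are far from generic and our exponents are integers, so we must show that the relations never become singular. We do so by a positivity argument, in the spirit of the Laplacians of \cite{KRS}. For the lower bounds, we work modulo primes as in \cite{BW}, and use coefficients of the graph polynomial of Alon and Tarsi \cite{AT}. A congruence between numbers of linear extensions and coefficients of products of linear forms, related to our Proposition~\ref{prop:word}, is given by Loots \cite[Theorem~6.2]{Loots}. The main new idea is to use the base-$p$ digits of the multiplicities as a third dimension, in which a planar poset can carry crossing wires.

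The paper is organised as follows. Section~\ref{sec:prelim} contains the background and Section~\ref{sec:upper} the algorithms. In Section~\ref{sec:mod}, we obtain coefficients of graph polynomials from class sizes, and in Section~\ref{sec:enc} we encode Boolean formulas in those coefficients. We deduce the lower bounds in Section~\ref{sec:opt}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and congruences}

Letters are positive integers. A letter is \emph{simple} in a word if it occurs exactly once. An occurrence is \emph{extreme} if it is the first or last occurrence of its letter, and the \emph{pattern} of a word is the subword formed by its extreme occurrences. The \emph{left} (resp.\ \emph{right}) \emph{tree} of a word is the binary search tree obtained by inserting its letters from left to right (resp.\ right to left), ignoring repetitions.

Two words with the same content are $\equiv_\mst$-congruent if their first occurrences come in the same order and so do their last occurrences. They are $\equiv_\mtg$-congruent if they have the same left tree and the same right tree. Thus $[\word]_\mst\subseteq[\word]_\mtg$. By \cite[Proposition~3.3]{AR}, $\equiv_\mtg$ is generated by the following \emph{exchanges}: two adjacent letters with values $a<d$, in either order, may be swapped if some letter of $[a,d]$ occurs to their left and some letter of $[a,d]$ occurs to their right.

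Throughout, an input word has length $n\ge2$ and $k$ distinct letters, which we may take to be $1,\dots,k$. Running times are in bit operations.

\subsection{Posets and integrals}

A \emph{network} is an acyclic directed multigraph $D=(V,E)$ with a unique source $\hat0$ and a unique sink $\hat1\neq\hat0$. For $a\in\N_0^E$, let $D(a)$ be the poset obtained by inserting a chain of $a_e$ nodes in each edge $e$. We write $\cL(P)$ for the number of linear extensions of a poset $P$.

We attach two networks to a word $\word$. In both, the vertices are the extreme occurrences, and each non-simple letter $x$ gives an edge $e$ from its first to its last occurrence, with $a_e=|\word|_x-2$. The remaining edges have $a_e=0$.
\begin{itemize}
\item For $\mst$, they join consecutive first occurrences, and consecutive last occurrences.
\item For $\mtg$, they go from parent to child between first occurrences, following the left tree, and from child to parent between last occurrences, following the right tree.
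\end{itemize}
Each network has fewer than $3k$ edges, and the size of the corresponding class is $\cL(D(a))$ \cite[Propositions~5.5 and~5.8]{AR}.

For $x\in\mathbb R^V$ and an edge $e$ from $u$ to $v$, let $\ell_e(x)=x_v-x_u$. Let $\mathcal C$ be the cone defined by $x_{\hat0}=0$ and $\ell_e(x)\geq0$ for all $e$, and put
\[
J(a)=\int_{\mathcal C}\exp(-x_{\hat1})\prod_{e\in E}\ell_e(x)^{a_e}\,dx .
\]
The following is a standard use of order polytopes; see \cite{Stanley,KS}.

\begin{lemma}\label{lem:int}
We have $J(a)=\cL(D(a))\prod_e a_e!$.
\end{lemma}

\begin{proof}
The cone of order-preserving maps $D(a)\to\mathbb R$ vanishing at $\hat0$ splits into one simplicial cone for each linear extension. The integral of $\exp(-x_{\hat1})$ over each of these is $1$. Integrating first over the nodes inserted in $e$ gives the factor $\ell_e^{a_e}/a_e!$.
\end{proof}

\subsection{Boolean formulas}

A \emph{3-CNF formula} $\varphi$ is a list of $M$ non-empty clauses, each with at most three literals. We assume that every variable occurs, and write $\#\varphi$ for the number of satisfying assignments. We say that $\varphi$ has \emph{width at most $W$} if, for each $i$, at most $W$ variables occur both in the first $i$ clauses and in the remaining ones. This always holds for $W=3M$. It also holds, after reordering the clauses, if we are given a path decomposition of the primal graph with bags of size at most $W$.

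The Exponential Time Hypothesis has recently been refuted, but the weaker Satisfiability Hypothesis of Stearns and Hunt \cite{SH} remains open; see \cite{MIT}. We only need the following consequence of the latter.
\begin{enumerate}
\item[(H)] There is no $\delta>0$ such that $\#\varphi$ can be computed in time $2^{O(M^{1-\delta})}$ for all 3-CNF formulas $\varphi$.
\end{enumerate}

\section{Computing the sizes of classes}\label{sec:upper}

In this section, we obtain a linear recurrence for $J(a)$ whose order does not depend on $a$, and use it to compute the sizes of classes.

\subsection{A recurrence for the integrals}

Fix a network $D=(V,E)$ with $m$ edges and $a\in\N_0^E$. Let $n=|D(a)|$ and $\alpha_e=a_e+1$. For $S\subseteq E$, put
\[
F_S=\exp(-x_{\hat1})\prod_{e\in S}\ell_e^{a_e}\prod_{e\notin S}\ell_e^{a_e+1},
\qquad G(S)=\int_{\mathcal C}F_S\,dx .
\]
The \emph{components} of $S$ are those of the undirected graph $(V,S)$. Let $Y(a)$ be the vector of all $G(S)$ with $S$ connected. One of its entries is $G(E)=J(a)$.

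\begin{lemma}\label{lem:rec}
If $S$ has two components, then $G(S)$ is a rational linear combination of the entries of $Y(a)$. The coefficients, for all such $S$, can be computed in time $2^{O(m)}\log^2n$, as integers of $2^{O(m)}\log n$ bits over a common denominator of the same size.
\end{lemma}

\begin{proof}
For $U\subseteq V\setminus\{\hat0\}$, let $\one_U$ be its indicator vector and $d_U(e)=\ell_e(\one_U)\in\{0,\pm1\}$. In sums containing $d_U(e)$, we omit the terms where it vanishes.

Let $U$ be a union of components of a set $R\subseteq E$. If $d_U(e)\ne0$, then $e\notin R$, so $F_R$ vanishes where $\ell_e=0$. Hence the vector field $hF_R\one_U$ has no flux through the boundary of $\mathcal C$, for any polynomial $h$. It also decays exponentially, so its divergence has integral zero. For $h=1$, this gives
\begin{equation}\label{eq:trans}
\sum_e\alpha_ed_U(e)\,G(R+e)=
\begin{cases}G(R)&\text{if }\hat1\in U,\\0&\text{otherwise.}\end{cases}
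\end{equation}

Now let $S$ have two components, and let $K$ be the one not containing $\hat0$. If $\hat1\in K$, then \eqref{eq:trans} with $U=K$ expresses $G(S)$ in terms of $Y(a)$. We call $G(S')$ \emph{known} if $S'$ is connected, or has two components which separate $\hat0$ from $\hat1$.

Suppose that $\hat1\notin K$. Fix a vertex $c\in K$, depending only on $K$, and let $\Delta$ be the set of edges with $d_K(e)\neq0$. Taking $U=K$ and $h=x_c$ gives
\begin{equation}\label{eq:scale}
G(S)+\sum_{e\in\Delta}\alpha_e\int_{\mathcal C}d_K(e)\,x_c\,F_{S+e}\,dx=0 .
\end{equation}
Choose a maximal forest $I\subseteq S$, rooted at $\hat0$ and $c$. For $g\in I$, let $U_g$ be the set of vertices that $g$ separates from their root in $I$. Then
\[
x=x_c\one_K+\sum_{g\in I}d_{U_g}(g)\,\ell_g(x)\,\one_{U_g},
\]
and so $d_K(e)x_c=\ell_e-\sum_{g\in I}d_{U_g}(g)d_{U_g}(e)\ell_g$. Substituting in \eqref{eq:scale}, we get
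\begin{equation}\label{eq:key}
\Bigl(1+\sum_{e\in\Delta}\alpha_e\Bigr)G(S)=\sum_{g\in I}d_{U_g}(g)\sum_{e\in\Delta}\alpha_ed_{U_g}(e)\,G(S-g+e).
\end{equation}

There are three kinds of edges $g\in I$.
\begin{itemize}
\item If $g$ is not a bridge of $S$, then each $S-g+e$ is connected.
\item If $g$ is a bridge and $\hat1\in U_g$, then each $e$ in the inner sum joins $K$ to $U_g$. So $S-g+e$ separates $\hat0$ from $\hat1$, and $G(S-g+e)$ is known.
\item Let $\beta(S)$ be the set of the remaining bridges. For $g\in\beta(S)$, apply \eqref{eq:trans} to $R=S-g$ and $U=U_g$. It shows that the inner sum is the negative of the same sum taken over $e\notin\Delta$. For these $e$, the set $S-g+e$ has the same components as $S$.
\end{itemize}
Thus the values $G(S)$, where $S$ ranges over the sets with components $K$ and $V\setminus K$, satisfy a square linear system with known right-hand side. Its matrix is $(1+\sum_{e\in\Delta}\alpha_e)\mathrm{Id}+Q$, where
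\[
(Qz)(S)=\sum_{g\in\beta(S)}d_{U_g}(g)\sum_{e\notin\Delta}\alpha_ed_{U_g}(e)\,z(S-g+e).
\]

We show that this matrix is invertible. Let $\mathcal R$ consist of the sets $R\subseteq E\setminus\Delta$ that have three components and connect $\hat0$ to $\hat1$. For $R\in\mathcal R$, let $U(R)$ be the component containing neither $\hat0$ nor $c$. The map $(S,g)\mapsto(S-g,g)$ is a bijection from the pairs with $g\in\beta(S)$ to the pairs $(R,g)$ with $R\in\mathcal R$, $g\notin\Delta$ and $d_{U(R)}(g)\ne0$. Under it, $U_g=U(R)$. Writing $\alpha^S=\prod_{e\in S}\alpha_e$, we therefore have, for every real vector $z$,
\[
\sum_S\alpha^Sz(S)\,(Qz)(S)=\sum_{R\in\mathcal R}\alpha^R\Bigl(\sum_{g\notin\Delta}\alpha_gd_{U(R)}(g)\,z(R+g)\Bigr)^2\ge0 .
\]
Hence $Q$ has no negative eigenvalue, and the system has a unique solution.

There are at most $2^m$ systems, each of order at most $2^m$, with integer coefficients of $O(\log(mn))$ bits. Fraction-free elimination gives the stated bounds.
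\end{proof}

\begin{theorem}\label{thm:network}
If $D$ has $m$ edges and $D(a)$ has $n$ elements, then $\cL(D(a))$ can be computed in time $2^{O(m)}n\log^3n$.
\end{theorem}

\begin{proof}
Let $f\in E$ and let $S$ be connected. The $S$-entry of $Y(a+\one_f)$ is $\int_{\mathcal C}\ell_fF_S\,dx$. We have $\ell_f=\sum_g\pm\ell_g$ along a path in $S$ joining the ends of $f$, so this entry is $\sum_g\pm G(S-g)$. Each $S-g$ has at most two components. By Lemma~\ref{lem:rec}, $Y(a+\one_f)$ is the product of $Y(a)$ with a rational matrix of order at most $2^m$, for which the bounds of that lemma hold.

By Lemma~\ref{lem:int}, the entries of $Y(0)$ count linear extensions of posets with at most $2m+1$ elements. They can be found in time $2^{O(m)}$ by recursion over order ideals.

We pass from $Y(0)$ to $Y(a)$ by a product of fewer than $n$ of the above matrices. We multiply their numerators, and separately their denominators, along a balanced binary tree. Each of its $O(\log n)$ levels involves $2^{O(m)}n\log n$ bits, and so takes time $2^{O(m)}n\log^2n$ with fast multiplication \cite{HH}. Computing $\prod_ea_e!$ in the same way, and the final exact division, fit in the same bound.
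\end{proof}

\subsection{The meet-stalactic and meet-taiga cases}

\begin{corollary}\label{cor:upper}
The sizes of $[\word]_\mst$ and $[\word]_\mtg$ can be computed in time $2^{O(k)}n\log^3n$.
\end{corollary}

Notice that both classes of $(12)^{n/2}$ have $\binom{n-2}{n/2-1}$ elements, so merely writing the answer may take time linear in $n$.

\begin{proposition}\label{prop:planar}
The size of $[\word]_\mtg$ can be computed in time $n^{O(\sqrt k)}$.
\end{proposition}

\begin{proof}
Draw the left tree below a horizontal line and the right tree above it, with the leaves towards the line and the nodes in inorder. From each node, a segment can be drawn to the line between its two subtrees, without meeting any edge. Joining the two nodes of each letter in this way, and contracting the segments of the simple letters, gives a plane drawing of the network $D$.

By the planar separator theorem \cite{LT}, we can find a tree decomposition of $D$ of width $O(\sqrt k)$. It gives one for the cover graph of $D(a)$, which is contained in a subdivision of $D$. Linear extensions of an $n$-element poset whose cover graph has treewidth $t\geq1$ can be counted in time $n^{O(t)}$ \cite[Theorem~1]{KKS}.
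\end{proof}

\section{Sizes of classes modulo a prime}\label{sec:mod}

We now show that class sizes determine certain coefficients of graph polynomials. Throughout this section and the next, $p$ is a prime and $q\ge8$ is a power of $p$.

\subsection{Balanced graphs}

From now on, a \emph{graph} $H$ is a loopless directed multigraph in which each edge $e$ has an \emph{exponent} $a_e\in\N_0$. Its \emph{size} is its number of vertices plus its number of edges. We regard the vertices as indeterminates and put
\[
F_H=\prod_{e=(u,v)}(u-v)^{a_e},
\]
with coefficients in $\F_p$. Suppose that $H$ has a root $o$ and $d$ other vertices. We say that $H$ is \emph{balanced} if $\sum_ea_e=d(q-1)$. In that case, we denote by $\sigma(H)$ the coefficient of $\prod_{v\ne o}v^{q-1}$ in $F_H$, after setting $o=0$.

\begin{lemma}\label{lem:inv}
For a homogeneous $f\in\F_p[x_1,\dots,x_d]$ of degree $d(q-1)$, the coefficient of $\prod_ix_i^{q-1}$ is unchanged by invertible linear changes of variables.
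\end{lemma}

\begin{proof}
This is the argument of Chevalley and Warning. The sum of $x^j$ over $x\in\F_q$ is $-1$ if $j$ is a positive multiple of $q-1$, and is $0$ otherwise. So the coefficient equals $(-1)^d\sum_{x\in\F_q^d}f(x)$.
\end{proof}

In particular, we may subdivide an edge $(u,v)$ of exponent $a_e$ into an edge $(u,y)$ of exponent $a_e$ and an edge $(y,v)$ of exponent $q-1$. The graph stays balanced. Moreover, $\sigma$ is unchanged, as one sees by taking $y-v$ as the new variable.

\begin{lemma}\label{lem:fact}
Let $b_1,\dots,b_h\in\N_0$ have sum $h(q-1)$. If they are not all equal to $q-1$, then $\prod_jb_j!$ has greater $p$-adic valuation than $(q-1)!^h$.
\end{lemma}

\begin{proof}
We have $\lfloor b/p^i\rfloor\ge(b+1)/p^i-1$, with equality exactly when $p^i$ divides $b+1$. Summing over $j$ and over $p\le p^i\le q$, Legendre's formula shows that the first valuation is at least the second. Equality forces $q$ to divide every $b_j+1$, and then every $b_j$ is $q-1$.
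\end{proof}

\subsection{From graphs to words}

\begin{proposition}\label{prop:word}
Let $H$ be a balanced graph of size $N$. In time polynomial in $q$ and $N$, we can construct a word $\word$ with $\Theta(N)$ distinct letters and length $O(qN)$, and recover $\sigma(H)$ from $|[\word]_\mst|$. If $H$ is planar, then $\word$ can be chosen so that $[\word]_\mst=[\word]_\mtg$.
\end{proposition}

\begin{proof}
If $H$ is planar, we first subdivide every edge as above. The result is a simple bipartite planar graph, so it has a two-page book embedding, which can be found in polynomial time \cite{FOP}. That is, the vertices can be ordered along a line, and the edges split into two \emph{pages}, so that no two edges of the same page cross. If $H$ is not planar, we choose the order and the pages arbitrarily. Let $v_0,\dots,v_d$ be the vertices in this order.

We build a sequence of \emph{slots} of three kinds: \emph{plain slots}, \emph{runs} and \emph{ports}. For each vertex, list a plain slot, then one port for each incident edge, then another plain slot. We call these slots \emph{marks}. In the planar case, we order the ports of each vertex so that edges of the same page still do not cross. Between any two consecutive marks of the same vertex, insert a plain slot, a run and a plain slot. Concatenate the lists of $v_0,\dots,v_d$ and number the slots $1,2,\dots$. Of any two consecutive slots, at least one is plain.

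We now fill the slots.
\begin{itemize}
\item A plain slot $h$ holds the letter $h$.
\item A run $h$ holds $q-3$ copies of the letter $h$.
\item An edge $e$ with ports $i<j$ is given the letter $j$ if it lies on the first page, and the letter $i$ otherwise. We put $a_e+1$ copies of this letter in slot $i$ and one in slot $j$.
\end{itemize}
Let $\word$ be the resulting word. Since $H$ is balanced, its length is $O(qN)$. Let $\Omega$ be the set of words with the same content and pattern as $\word$.

\emph{We have $\Omega=[\word]_\mst$.} Clearly $\Omega\subseteq[\word]_\mst$. Conversely, a simple letter is both a first and a last occurrence, so its position relative to every extreme occurrence is fixed in $[\word]_\mst$. Since any two consecutive slots include a plain one, the whole pattern is fixed.

\emph{In the planar case, $\Omega=[\word]_\mtg$.} It suffices to show that $\Omega$ is closed under exchanges. An exchange involving a non-extreme occurrence does not alter the pattern. So consider, in a word of $\Omega$, two adjacent extreme occurrences of different letters. They belong to consecutive slots. Let $h$ be a plain one of these two slots.

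If the other letter equals the number of its slot, then the two letters are consecutive integers. An exchange would require the other letter to occur both to the left and to the right of the pair, which is impossible since its occurrence is extreme.

Suppose next that the other slot is the port $i$ of a first-page edge with ports $i<j$, so that $h=i\pm1$. An exchange would require a letter of $[h,j]$ to the left of the pair. The first occurrence of that letter is in a slot $i'<\min(h,i)$, so the letter is not $i'$. It is therefore the letter $j'$ of a first-page edge with ports $i'<j'$. As the slot $i-1$ is plain, we get $i'<i<j'<j$, which is a crossing.

The only remaining case is the second port of a second-page edge. It is symmetric, using the letters to the right of the pair.

\emph{Recovering $\sigma(H)$.} The words of $\Omega$ are the linear extensions of a poset $D(a')$ whose network has the marks as its vertices. Consecutive marks are joined by an edge, which we call a \emph{gap}. There are $d$ gaps between marks of different vertices, with no inserted nodes. Every other gap has $q-1$ inserted nodes; let $Z$ be the set of these gaps. Finally, the two ports of each edge $e$ of $H$ are joined by an edge with $a_e$ inserted nodes.

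Let $t_j$ be the difference of the coordinates across the gap $j$, and let $I_e$ be the set of gaps between the ports of $e$. The polynomial
\[
f(t)=\prod_{j\in Z}t_j^{q-1}\prod_e\Bigl(\sum_{j\in I_e}t_j\Bigr)^{a_e}=\sum_bf_bt^b
\]
has $d+|Z|$ variables and is homogeneous of degree $(d+|Z|)(q-1)$. By Lemma~\ref{lem:int},
\[
|\Omega|\,(q-1)!^{|Z|}\prod_ea_e!=\int_{t\ge0}f(t)\exp\Bigl(-\sum_jt_j\Bigr)dt=\sum_bf_b\prod_jb_j! .
\]
By Lemma~\ref{lem:fact}, the rational number $|\Omega|\prod_ea_e!/(q-1)!^d$ has denominator prime to $p$, and reduces modulo $p$ to the coefficient of $\prod_jt_j^{q-1}$ in $f$.

To extract this coefficient, we may drop the first product in $f$ and set $t_j=0$ for $j\in Z$. What remains is $\pm F_H$, written in the variables $v_i-v_{i-1}$, with the sign determined by the directions of the edges. By Lemma~\ref{lem:inv}, the coefficient is $\pm\sigma(H)$.
\end{proof}

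\begin{remark}\label{rem:three}
In the meet-stalactic case, we may first replace each edge by $a_e$ parallel edges of exponent $1$, and then use $q-3$ plain slots in place of each run. The word still has length polynomial in $q$ and $N$, and each of its letters occurs once or three times.
\end{remark}

\section{Encoding formulas in graphs}\label{sec:enc}

In this section, we construct balanced graphs $H$ with $\sigma(H)=\pm\#\varphi$ in $\F_p$, where the sign is explicit. We first put $\varphi$ in a convenient form.

A formula is \emph{layered} if the following conditions hold:
\begin{enumerate}[(i)]
\item each clause has at most three literals, on distinct variables, and these are all positive or all negative;
\item each variable occurs in at most five clauses;
\item the variables are distributed among even-numbered layers and the clauses among odd-numbered layers, so that a clause of layer $h$ only contains variables of layers $h\pm1$.
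\end{enumerate}

\begin{lemma}\label{lem:layer}
Let $\varphi$ be a 3-CNF formula with $M$ clauses and width at most $W$, and let $T=\lceil M/W\rceil$. We can construct a layered formula with $\#\varphi$ satisfying assignments and layers $0,\dots,2T-1$, each with at most $17W$ members.
\end{lemma}

\begin{proof}
Cut the list of clauses into $T$ segments of at most $W$ clauses. For each variable $\xi$, consider the segments from the first to the last one containing $\xi$. In each of them, create two copies of $\xi$ for each occurrence, or two copies if there is no occurrence.

List these pairs of copies by segment, as $\xi_1,\xi_2,\dots$, and add the clauses $\xi_i\vee\xi_{i+1}$ and $\neg\xi_i\vee\neg\xi_{i+1}$. Thus the odd copies represent $\xi$ and the even copies represent $\neg\xi$. Replace each original literal by the member of its pair that represents it.

The copies created in segment $\tau$ form layer $2\tau-2$, and there are at most $2(3W+W)$ of them. Layer $2\tau-1$ consists of the clauses of that segment, together with the added clauses whose $\xi_i$ was created in it.
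\end{proof}

\subsection{Rows, columns and gadgets}

Suppose that each vertex $v$ of a graph $H$ has a \emph{demand} $b_v\in\N_0$, and that the demands and the exponents have the same sum. The \emph{value} of $H$ is the coefficient of $\prod_vv^{b_v}$ in $F_H$.

\begin{lemma}\label{lem:gadget}
Let $\lambda<\mu$ be powers of $p$. Over $\F_p$, put
\begin{align*}
\Gamma&=(u-y)^\lambda(z-u')^\lambda(v-y)^\mu(z-v')^\mu(y-z)^{2\mu-\lambda},\\
\Pi&=(u^\lambda-u'^\lambda)(v^\mu-v'^\mu).
\end{align*}
The coefficient of $y^\mu z^{2\mu}$ in $\Gamma$ is $\Pi-u'^\lambda v'^\mu$, and that of $y^{2\mu}z^\mu$ is $-(\Pi-u^\lambda v^\mu)$.
\end{lemma}

\begin{proof}
The first four factors must contribute degree $\lambda+\mu$ in $y$ and $z$. The first two contribute $0$, $\lambda$ or $2\lambda$, and the next two contribute $0$, $\mu$ or $2\mu$. Since $\lambda<\mu$, the relevant part of their product is
\[
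(u^\lambda z^\lambda+u'^\lambda y^\lambda)(v^\mu z^\mu+v'^\mu y^\mu).
\]
The last factor is $(y^\mu-z^\mu)^2/(y^\lambda-z^\lambda)$. For a multiple $j$ of $\lambda$, its coefficient $c(j)$ at $y^jz^{2\mu-\lambda-j}$ is $-1$ if $0\le j<\mu$, is $1$ if $\mu\le j<2\mu$, and is $0$ otherwise. For $\beta\in\{\mu,2\mu\}$, the coefficient of $y^\beta z^{3\mu-\beta}$ in $\Gamma$ is
\[
c(\beta)u^\lambda v^\mu+c(\beta-\lambda)u'^\lambda v^\mu+c(\beta-\mu)u^\lambda v'^\mu+c(\beta-\lambda-\mu)u'^\lambda v'^\mu,
\]
and the result follows.
\end{proof}

Let $\psi$ be a layered formula. An \emph{item} is a variable or a clause, and an \emph{incidence} is a pair $(\xi,C)$ such that the variable $\xi$ occurs in the clause $C$. Take disjoint directed cycles of length at least three, calling those of even length \emph{rows} and those of odd length \emph{columns}. A \emph{placement} of $\psi$ consists of the following data.
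\begin{enumerate}[(i)]
\item Each variable is assigned to a row and each clause to a column.
\item Each item $\iota$ has a \emph{weight} $\lambda_\iota$, which is a power of $p$. Two items have different weights if they are in the same cycle or form an incidence.
\item Each incidence $(\xi,C)$ is attached to an edge $(u,u')$ of the row of $\xi$ and to an edge $(v,v')$ of the column of $C$. Different incidences of an item are attached to different edges of its cycle.
\end{enumerate}

A placement defines a graph with demands. The demand of a vertex of a cycle is the total weight of the items of that cycle. The exponent of an edge of a cycle is the total weight of those of its items that have no incidence attached to this edge.

For each incidence $(\xi,C)$, let $\lambda$ and $\mu$ be the smaller and the larger of $\lambda_\xi$ and $\lambda_C$. We add a \emph{gadget}, consisting of new vertices $y,z$ and five edges:
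\begin{itemize}
\item $(u,y)$ and $(z,u')$, with exponent $\lambda_\xi$;
\item $(v,y)$ and $(z,v')$, with exponent $\lambda_C$;
\item the \emph{middle edge} $(y,z)$, with exponent $2\mu-\lambda$.
\end{itemize}
The demands of $(y,z)$ are $(\mu,2\mu)$ if $C$ is positive and $(2\mu,\mu)$ if $C$ is negative. Each incidence adds $3\mu$ both to the sum of the exponents and to the sum of the demands, so the two sums agree.

\begin{lemma}\label{lem:value}
The value of this graph is $(-1)^\nu\#\psi$, where $\nu$ is the number of negative clauses plus the number of negative literals.
\end{lemma}

\begin{proof}
Consider the product of $u^{\lambda_\iota}-u'^{\lambda_\iota}$ over all items $\iota$ and all edges $(u,u')$ of the cycle of $\iota$. In a term of its expansion, each item chooses the tail or the head of each edge of its cycle.

Extract from the polynomial of the graph the required coefficients of the gadget vertices. Lemma~\ref{lem:gadget} applies whichever of $\lambda_\xi,\lambda_C$ is larger, by symmetry. Up to a factor $-1$ for each negative literal, we obtain the above expansion with some terms deleted. At an incidence of a positive clause, the two items may not both choose heads. At an incidence of a negative clause, they may not both choose tails.

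If $\iota$ chooses a given vertex $n_\iota\in\{0,1,2\}$ times, then the demand of that vertex is met exactly when $\sum_\iota(n_\iota-1)\lambda_\iota=0$. The weights are distinct powers of $p$, so this forces every $n_\iota$ to be $1$. Hence each item chooses all tails or all heads. The sign of the second choice is $1$ for a variable and $-1$ for a clause, by the parities of the cycles.

Call a variable true if it chooses heads, and fix the choices of the variables. A positive clause then contributes $1$, minus $1$ if all its variables are false. A negative clause contributes $-1$, plus $1$ if all its variables are true. So a clause contributes $0$ if it is not satisfied, and otherwise $1$ or $-1$ according to whether it is positive or negative.
\end{proof}

\begin{proposition}\label{prop:general}
Given a 3-CNF formula $\varphi$ with $M$ clauses and $q=p^3$, we can construct a balanced graph $H$ of size $\Theta(M)$ with $\sigma(H)=\pm\#\varphi$.
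\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:layer} with $W=3M$. Give each variable weight $1$ and its own row of length $6$. Give each clause weight $p$ and its own column of length $3$. All demands are less than $q$. Add a root $o$ and, for each other vertex $v$, an edge $(v,o)$ of exponent $q-1-b_v$. The resulting graph is balanced, and its $\sigma$ is the value found in Lemma~\ref{lem:value}.
\end{proof}

\subsection{The planar case}

Split the positions of the base-$p$ digits of $q-1$ into \emph{horizontal} and \emph{vertical} ones. An integer in $[0,q-1]$ is \emph{horizontal} (resp.\ \emph{vertical}) if all its non-zero digits are in horizontal (resp.\ vertical) positions. Every integer in $[0,q-1]$ is the sum of a horizontal and a vertical one. In particular, we write $q-1=A+A'$, with $A$ horizontal and $A'$ vertical.

\begin{lemma}\label{lem:cross}
If $\alpha$ is horizontal and $\beta$ is vertical then, over $\F_p$, the coefficient of $y^{q-1}$ in
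\[
(u-y)^\alpha(y-u')^A(v-y)^\beta(y-v')^{A'}
\]
is $(u-u')^\alpha(v-v')^\beta$.
\end{lemma}

\begin{proof}
Let $\alpha_j$ and $\beta_j$ be the digits of $\alpha$ and $\beta$. The product is $\prod_jf_j^{p^j}$, where $f_j$ is $(u-y)^{\alpha_j}(y-u')^{p-1}$ if the position $j$ is horizontal, and $(v-y)^{\beta_j}(y-v')^{p-1}$ otherwise. Each $f_j$ has degree at most $2p-2$ in $y$.

If $\sum_jn_jp^j=q-1$ with $0\le n_j\le2p-2$, then successive reductions modulo $p$ show that every $n_j$ is $p-1$. Since $(y-u')^{p-1}=\sum_{i=0}^{p-1}y^iu'^{\,p-1-i}$, the coefficient of $y^{p-1}$ in $f_j$ is $(u-u')^{\alpha_j}$ in the horizontal case. Likewise, it is $(v-v')^{\beta_j}$ in the vertical case. The result follows.
\end{proof}

Thus, in a drawing of a balanced graph, a crossing between an edge with horizontal exponent and one with vertical exponent can be replaced by a vertex. The graph stays balanced, $\sigma$ is unchanged, and both halves of each edge keep its type.

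\begin{proposition}\label{prop:grid}
Let $\varphi$ be a 3-CNF formula with $M$ clauses and width at most $W$. Let $s$ be an integer with $1\le s\le\sqrt W$, and let $q=p^{2(s+1)\lceil M/W\rceil}$. We can construct a planar balanced graph $H$ of size $\Theta(W^2/s^2)$ with $\sigma(H)=\pm\#\varphi$.
\end{proposition}

\begin{proof}
Let $\psi$ and $T$ be given by Lemma~\ref{lem:layer}, and put $B=p^{s+1}$, so that $q=B^{2T}$. Let $r$ be the least odd integer greater than $17W/s+30s$. Then $r=\Theta(W/s)$.

Take a grid of square \emph{cells}, with $r$ rows and $r+1$ columns. Each cell has vertices $u_1,u_2,u_3$ and $v_1,v_2,v_3$. The vertices $u_1,u_2,u_3$ of the successive cells of a row form a cycle of even length $3(r+1)$. Similarly, the vertices $v_1,v_2,v_3$ along a column form a cycle of odd length $3r$. These are the rows and columns of our placement.

\emph{Step 1: the placement.} An incidence $(\xi,C)$ will be attached to the edges $(u_1,u_2)$ and $(v_1,v_2)$ of the cell where the row of $\xi$ meets the column of $C$. Its \emph{level} is $h$ if its two items are in layers $h$ and $h+1$. We require that
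\begin{enumerate}[(a)]
\item each cycle holds at most $s$ items of each layer;
\item the levels of two incidences in the same cell differ by at least $2$.
\end{enumerate}
First assign the variables one at a time, subject to (a) and so that variables sharing a clause are in different rows. At most $17W/s+10$ rows are forbidden at each step.

Then assign the clauses one at a time. For a given clause, at most $17W/s$ columns are forbidden by (a). Each of its incidences can conflict in (b) only with incidences of at most $2s$ variables, lying in one row and two layers. These variables occur in at most $10s$ clauses. So at most $30s$ columns are forbidden by (b), and the assignment succeeds.

By (a), we can give the items of layer $h$ in each cycle distinct weights $B^hp^i$ with $0\le i<s$. By (b), two incidences of the same item lie in different cells. We therefore have a placement, and Lemma~\ref{lem:value} applies.

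\emph{Step 2: merging gadgets.} In the polynomial of a gadget of level $h$, the exponents of $y$ and $z$ are multiples of $B^h$, and are at most $3\mu<B^{h+2}$. The same holds for the two demands. By (b), different gadgets in the same cell therefore use disjoint sets of base-$B$ digits.

In each cell, identify all the vertices $y$, and all the vertices $z$, adding their demands. Then merge the resulting parallel edges, adding their exponents. By the uniqueness of base-$B$ expansions, the value is unchanged. A cell with no incidence is given a gadget whose exponents and demands are all zero. Every cell now has exactly one gadget, and all demands are less than $q$.

Declare the digit position $j$ to be horizontal if $\lfloor j/(s+1)\rfloor$ is even, and vertical otherwise. The edges of the rows, and the edges $(u_1,y)$ and $(z,u_2)$, have horizontal exponents, since these are sums of distinct weights of variables. Likewise, the edges of the columns, and the edges $(v_1,y)$ and $(z,v_2)$, have vertical exponents. We call these edges horizontal and vertical, respectively.

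\emph{Step 3: distributing the root.} Add a root $o$, and a vertex $g_{i,j}$ in each cell $(i,j)$, and put $g_{i,0}=g_{0,j}=o$. Add a horizontal edge $(g_{i,j},g_{i,j-1})$ of exponent $A$ and a vertical edge $(g_{i,j},g_{i-1,j})$ of exponent $A'$. For each other vertex $x$ of the cell, add a horizontal and a vertical edge $(x,g_{i,j})$ whose exponents have sum $q-1-b_x$. The resulting graph is balanced.

When computing its $\sigma$, we set $o=0$ and may work modulo all $g_{i,j}^q$. Once $g_{i,j}^{q-1}$ is a factor, $g_{i,j}$ can be replaced by $0$ in every other factor. By induction on $i+j$, the product of the edges among the vertices $g_{i,j}$ and $o$ is therefore $\prod_{i,j}g_{i,j}^{q-1}$. The other new edges then contribute $\prod_xx^{q-1-b_x}$. So $\sigma$ equals the previous value, which is $\pm\#\varphi$.

\emph{Step 4: the drawing.} Fix a cell, with its nine vertices $g$, $y$, $z$, $u_1,u_2,u_3$, $v_1,v_2,v_3$. We first draw these vertices, the middle edge and the horizontal edges, without crossings.

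Three disjoint lines run through the cell from left to right. The upper one passes through $g$ and carries the edges of exponent $A$ between the vertices $g_{i,j}$. The second passes through $u_1,u_2,u_3$ and carries the row. The lower one carries the edge that closes the row into a cycle. At the ends of a row, the two lower lines are joined to each other, and in its last cell the upper line stops at $g$. Between the two upper lines, we draw the path $u_1yzu_2$ and join $g$ to $u_1,y,z,u_2,u_3$. We place $v_1,v_2,v_3$ above the upper line and join them to $g$.

Transposing this picture, and exchanging the roles of the $u_i$ and the $v_i$, gives a drawing without crossings of the nine vertices, the middle edge and the vertical edges. In each picture, the middle edge and the other seven vertices form an arc and seven further points in the interior of the square. Hence a piecewise linear homeomorphism of the square, fixing its boundary pointwise, carries those of the second picture onto those of the first.

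Superimpose the two pictures in general position. Every crossing is then between a horizontal and a vertical edge. There are only finitely many kinds of cells, according to the sides of the grid that they touch, and we fix one such drawing for each kind. Finally, place $o$ outside the grid, and join it without crossings to the lines leaving through the left and top sides.

This drawing has $O(r^2)$ crossings. Removing them one at a time by Lemma~\ref{lem:cross} gives the required graph.
\end{proof}

\section{Optimality of the algorithms}\label{sec:opt}

We now deduce the lower bounds. Combining Proposition~\ref{prop:word} with Propositions~\ref{prop:general} and~\ref{prop:grid} gives the following.

\begin{theorem}\label{thm:red}
Let $p$ be a prime, and let $\varphi$ be a 3-CNF formula with $M$ clauses and width at most $W$. We can construct words of the following kinds, and recover $\#\varphi$ modulo $p$ from the size of their classes, in time polynomial in $M$, $p$ and $n$.
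\begin{enumerate}[(i)]
\item For $\mst$, a word with $k=\Theta(M)$ and $n=O(Mp^3)$.
\item For both $\mst$ and $\mtg$, and each integer $s$ with $1\le s\le\sqrt W$, a word with $k=\Theta(W^2/s^2)$ and $n\le k\,p^{O(s\lceil M/W\rceil)}$.
\end{enumerate}
\end{theorem}

Since $\#\varphi\le2^{3M}$, Chebyshev's bound and the Chinese remainder theorem allow us to recover $\#\varphi$ from its residues modulo the primes $p=O(M)$. In what follows, we apply Theorem~\ref{thm:red} once for each of these primes.

\begin{theorem}\label{thm:main}
Fix $0<\theta\le1$, and consider words with $n\le2^{k^\theta}$. Let $\eta=1$ in the meet-stalactic case and $\eta=\min(1,\theta+\frac12)$ in the meet-taiga case. The size of the class of such a word can be computed in time $2^{O(k^\eta)}$. If \textup{(H)} holds, it cannot be computed in time $2^{O(k^{\eta-\varepsilon})}$ for any $\varepsilon>0$.
\end{theorem}

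\begin{proof}
The upper bounds follow from Corollary~\ref{cor:upper} and Proposition~\ref{prop:planar}. Suppose that there is an algorithm with running time $2^{O(k^{\eta-\varepsilon})}$, where $0<\varepsilon<\eta$, and let $\varphi$ have a large number $M$ of clauses.

For $\mst$, the words of Theorem~\ref{thm:red}(i) have $k=\Theta(M)$ and $n=O(M^4)$, so $n\le2^{k^\theta}$. We obtain $\#\varphi$ in time $2^{O(M^{1-\varepsilon})}$, contrary to (H).

For $\mtg$, we may assume that $\theta\le\frac12$, since increasing $\theta$ beyond $\frac12$ only enlarges the set of inputs and does not change $\eta$. Put $\gamma=2\theta/(1+2\theta)\le\frac12$. Apply Theorem~\ref{thm:red}(ii) with $W=3M$ and $s=\lceil M^\gamma/\log^2M\rceil$. Then
\[
k=\Theta(M^{2-2\gamma}\log^4M)\quad\text{and}\quad\log n=O(M^\gamma/\log M).
\]
As $(2-2\gamma)\theta=\gamma$, we have $n\le2^{k^\theta}$, and the words are constructed in time $2^{O(\sqrt M)}$. As $(2-2\gamma)\eta=1$, we have $k^{\eta-\varepsilon}=O(M^{1-\delta})$ for some $\delta>0$. Again, this contradicts (H).
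\end{proof}

Taking $\theta$ small for $\mst$, and $\theta=\frac12$ for $\mtg$, we obtain the following.

\begin{corollary}
Assume \textup{(H)}, and let $a,b\ge0$. The sizes of all $\equiv_\mst$-classes can be computed in time $2^{O(k^a)}n^{O(k^b)}$ if and only if $a\ge1$ or $b\ge1$. The same holds for $\equiv_\mtg$-classes if and only if $a\ge1$ or $b\ge\frac12$.
\end{corollary}

Hypothesis (H) leaves room for running times such as $2^{k/\log k}n^{O(1)}$. The next result shows that these would give subexponential counting for formulas much longer than their number of variables.

\begin{theorem}\label{thm:fine}
Suppose that the sizes of $\equiv_\mst$-classes, or those of $\equiv_\mtg$-classes, can be computed in time $2^{o(k)}n^{O(1)}$, and let $0<\varepsilon<\frac12$. Then $\#\varphi$ can be computed in time $2^{o(W)}$ for all 3-CNF formulas of width at most $W$ with $O(W^{3/2-\varepsilon})$ clauses. The same holds for all CNF formulas with $W$ variables and $O(W^{3/2-\varepsilon})$ literal occurrences, whatever the lengths of their clauses.
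\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:red}(ii) with $s=\lfloor\sqrt W\rfloor$. Then $k=\Theta(W)$ and $\log n=O(W^{1-\varepsilon}\log W)$, which gives the first claim.

For the second, replace each long clause by 3-CNF definitions of new variables equal to the disjunctions of its successive prefixes, and require the last of them to be true. This preserves the number of satisfying assignments. It gives $O(W^{3/2-\varepsilon})$ clauses and width $W+O(1)$.
\end{proof}

\begin{remark}
The failure of the first conclusion of Theorem~\ref{thm:fine} is a variant, for counting and for short formulas, of the primal pathwidth hypothesis of \cite{pw}. We do not know how to exclude time $2^{o(k)}n^{O(1)}$ under that hypothesis itself, or under (H).
\end{remark}

The same reductions also locate the boundary of polynomial time in terms of multiplicities.

\begin{corollary}
Computing the size of $\equiv_\mst$-classes, or of $\equiv_\mtg$-classes, is $\#\mathsf P$-complete under polynomial-time Turing reductions. For $\mst$, this holds even if every letter occurs once or three times, whereas the problem is solvable in polynomial time if every letter occurs at most twice.
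\end{corollary}

\begin{proof}
Both problems are in $\#\mathsf P$, since both congruences can be tested in polynomial time. Computing $\#\varphi$ is $\#\mathsf P$-complete \cite{Valiant}. Hardness follows from Theorem~\ref{thm:red}(ii) with $W=3M$ and $s=1$, and from Proposition~\ref{prop:general} together with Remark~\ref{rem:three}. If no letter occurs more than twice, then the meet-stalactic poset is a union of two chains, so it has at most $(k+1)^2$ order ideals.
\end{proof}

Table~\ref{tab} summarises the bounds of Theorem~\ref{thm:main}.

\begin{table}[ht]
\caption{Time needed to compute the size of a class, for words with $n\le2^{k^\theta}$.}\label{tab}
\begin{tabular}{c|ccc}
\toprule
\textbf{Monoid}&\textbf{Range}&\textbf{Achieved}&\textbf{Excluded by (H)}\\
\midrule
$\mst$&$0<\theta\le1$&$2^{O(k)}$&$2^{O(k^{1-\varepsilon})}$\\
$\mtg$&$0<\theta\le1/2$&$2^{O(k^{\theta+1/2})}$&$2^{O(k^{\theta+1/2-\varepsilon})}$\\
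$\mtg$&$1/2\le\theta\le1$&$2^{O(k)}$&$2^{O(k^{1-\varepsilon})}$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
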